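# A short proof of the Grossi–Neves exact multiplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossi and Neves counted the boundary single-peak solutions of $-\varepsilon^2\Delta u+u=u^p$, with Neumann condition, that concentrate at a degenerate critical point of the mean curvature. We give a short proof of their theorem under slightly weaker hypotheses. We use a Pohozaev boundary integral as the reduced map. It converges in $C^1$ without any estimate of rates, so existence and uniqueness follow together.

## 1. Introduction

### The theorem

Let $N\ge2$, $p>1$ and $(N-2)p<N+2$. Let $\Omega\subset\mathbb R^N$ be a bounded $C^3$ domain with outer normal $\nu$. We consider classical solutions of

$$-\varepsilon^2\Delta u+u=u^p,\quad u>0\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega. \tag{1}$$

A *single-peak family* is a family of solutions $u_\varepsilon$, indexed by all small $\varepsilon$ or by a sequence $\varepsilon\to0$, with two properties:

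- the energies $\varepsilon^{-N}\int_\Omega(\varepsilon^2|\nabla u_\varepsilon|^2+u_\varepsilon^2)$ are bounded;
- each $u_\varepsilon$ has exactly one local maximum point in $\overline\Omega$, its *peak*, and this point lies on $\partial\Omega$.

The family *concentrates at $0$* if its peaks tend to $0$.

Write $x=(x',x_N)$, $\nu=(\nu',\nu_N)$ and $\nabla=(\nabla',\partial_N)$. Suppose that $0\in\partial\Omega$ and that $\Omega=\{x_N>\psi(x')\}$ near $0$. We assume throughout that, for some real $\alpha\ge2$,

$$s^{-\alpha-1}\psi(s\,\cdot)\to Q\quad\text{in }C^3_{\rm loc}(\mathbb R^{N-1})\quad\text{as }s\downarrow0. \tag{H}$$

Taking $s=|x'|$ gives, near $0$,

$$|D^j\psi(x')|\le C|x'|^{\alpha+1-j},\qquad 0\le j\le3. \tag{2}$$

Grossi and Neves [GN] assume that $\Omega$ and $Q$ are smooth, that $Q$ is homogeneous of degree $\alpha+1\ge4$, and that $|D^j(\psi-Q)|\le C|x'|^{\beta+1-j}$ for $j\le4$ and some $\beta>\alpha$. These assumptions imply (H).

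Let $U$ be the radial ground state of $-\Delta U+U=U^p$ in $\mathbb R^N$. Put

$$\mathcal E(v)=\tfrac12|\nabla v|^2+\tfrac12v^2-\tfrac1{p+1}v_+^{p+1},\qquad E(y')=\mathcal E(U)(y',0),$$

$$\mathcal L(\xi)=\int_{\mathbb R^{N-1}}E(y')\,\nabla Q(y'+\xi)\,dy',\qquad \xi\in\mathbb R^{N-1}.$$

An isolated zero $\xi_0$ of $\mathcal L$ is *stable* if, whenever continuous fields $\mathcal L_n$ converge to $\mathcal L$ uniformly on some ball about $\xi_0$, they have zeros $\xi_n\to\xi_0$ for large $n$. Let $\Xi$ be the set of stable zeros. By Brouwer degree, every zero with $\det D\mathcal L\ne0$ is stable.

**Theorem 1** (the main theorem of [GN], under hypothesis (H)). *Suppose that $\Xi$ is finite, possibly empty.*

1. *There are $\#\Xi$ single-peak families $u^\xi_\varepsilon$, $\xi\in\Xi$, concentrating at $0$, which are defined and pairwise distinct for every small $\varepsilon$.*
2. *Suppose also that $\nabla\Delta Q\neq0$ on $S^{N-2}$ and that $\det D\mathcal L\ne0$ at every zero of $\mathcal L$. Then there are exactly $\#\Xi$ single-peak solutions concentrating at $0$. Precisely, for every $\Lambda$ there is $\rho>0$ such that, for $\varepsilon<\rho$, every solution of energy at most $\Lambda$ whose only local maximum point lies in $\partial\Omega\cap B_\rho$ is one of the $u^\xi_\varepsilon$.*

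We prove it in the following form.

**Theorem 2.**

(a) *For each stable zero $\xi_0$ there is a single-peak family $u^{\xi_0}_\varepsilon$, defined for all small $\varepsilon$, with peaks $\varepsilon(\xi_0,0)+o(\varepsilon)$.*

(b) *If a single-peak family $u_\varepsilon$ has peaks $\varepsilon(\xi_0,0)+o(\varepsilon)$, then $\mathcal L(\xi_0)=0$. If moreover $\det D\mathcal L(\xi_0)\ne0$, then $u_\varepsilon=u_\varepsilon^{\xi_0}$ for small $\varepsilon$.*

(c) *If $\nabla\Delta Q\ne0$ on $S^{N-2}$, then the peaks of every single-peak family concentrating at $0$ are $O(\varepsilon)$.*

*Theorem 2 implies Theorem 1.* The families in (a) have distinct peaks for small $\varepsilon$, which gives part 1. If part 2 failed for some $\Lambda$, taking $\rho=1/n$ would give a single-peak sequence concentrating at $0$, no term of which is one of the $u_\varepsilon^\xi$. By (c) and (2), a subsequence has peaks $\varepsilon(\xi_0,0)+o(\varepsilon)$ for some $\xi_0$. This contradicts (b). ∎

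### Previous work

Ni and Takagi [NT1, NT2] showed that least-energy solutions of (1) have one boundary peak, which approaches a maximum of the mean curvature. Solutions concentrating at other critical points were constructed in [W1, Li, DFW]. Wei [W2] proved uniqueness at a nondegenerate critical point. Grossi [G] proved the analogue of Theorem 1 for the nonlinear Schrödinger equation.

The only proof of Theorem 1 that I know is the one in [GN]. It has four parts:

1. a Lyapunov–Schmidt reduction, with rates for the remainder and its derivative, followed by an expansion of the gradient of the reduced energy;
2. results quoted from the literature on coercivity, on the reduction, and on the profile, decay and number of maxima of solutions;
3. a proof of (c) by a three-term expansion and a separate estimate of first moments;
4. a separate uniqueness proof, by blowing up the normalized difference of two solutions.

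In recent work on related equations, uniqueness is likewise a separate step. It uses differences of solutions [Gu], or Morse index and degree [DFGX].

### What is new

The contribution is the proof, together with the weaker hypothesis (H).

- **The reduced map is $\varepsilon^{-\alpha}\int\mathcal E(v)\nu'$, integrated over the boundary.** The factor $\varepsilon^\alpha$ is already present in $\nu'$. Convergence to the ground state, with no rate, therefore gives $C^1$ convergence to $\mathcal L$, even for $p<2$. This removes the rates and the expansion in part 1, and all of part 4.
- **One linear lemma does the analytic work.** It gives both the reduction and the exponential decay of arbitrary single-peak solutions. None of the results in part 2 is assumed.
- **Statement (c) takes a single limit.** We apply the Pohozaev identity to rigid motions whose normal components vanish to second order at the peak.

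Several ideas are borrowed. Finite-dimensional reduction for spikes goes back to Floer and Weinstein [FW]. Removing a kernel by a finite-rank term is a classical device of E. Schmidt. Peng, Wang and Yan [PWY] used Pohozaev identities to make Lagrange multipliers vanish. Omel'chenko and Recke [OR], following R. Magnus, used implicit function theorems with approximate solutions of low accuracy. The blow-up arguments in Lemma 4 follow [NT1], and the use of translations and rotations for (c) is from [GN].

## 2. Notation and standard facts

We quote only classical properties of $U$ and linear elliptic theory.

**The ground state.** By [BL, GNN, K], the equation $-\Delta U+U=U^p$ has exactly one positive solution on $\mathbb R^N$ that tends to $0$ at infinity and is maximal at $0$. It is smooth and radial, with $U'(r)<0$ for $r>0$ and $U=O(e^{-|y|})$. The radial equation then shows that every derivative of $U$ is $O(e^{-|y|})$ and that $D^2U(0)=-\kappa I$ with $\kappa>0$. The kernel in $H^2(\mathbb R^N)$ of

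$$L=-\Delta+1-pU^{p-1}$$

is spanned by $\partial_1U,\dots,\partial_NU$; see [K] or [CGNT, Lemma 2.1].

**Rescaling.** For a boundary point $P=(a,\psi(a))$, put $\mathcal D=(\Omega-P)/\varepsilon$ and $v(y)=u(P+\varepsilon y)$. Solutions of (1) correspond to nonzero solutions of

$$S(v):=-\Delta v+v-v_+^p=0\ \text{ in }\mathcal D,\qquad\partial_\nu v=0\ \text{ on }\partial\mathcal D, \tag{3}$$

since these are positive by the maximum principle and Hopf's lemma.

Unless stated otherwise, limits are taken as $(\varepsilon,P)\to(0,0)$, and we omit sequence indices. On bounded sets, $\partial\mathcal D$ is the graph of $h(y')=\varepsilon^{-1}(\psi(a+\varepsilon y')-\psi(a))$, and $h\to0$ in $C^3_{\rm loc}$.

The constants in this section are uniform over all translates of dilates of $\Omega$ by factors at least $1$, because these domains are uniformly $C^3$. In particular, a function $w$ on such a domain has Lipschitz constant at most $C\sup|\nabla w|$.

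**Norms.** Fix $\gamma=\frac12\min(1,p-1)$. For a function on $\Sigma=\overline{\mathcal D}$ or $\Sigma=\partial\mathcal D$, set

$$|w|_k=\sup_{y\in\Sigma}\|w\|_{C^{k,\gamma}(\Sigma\cap B_1(y))},\qquad \|w\|_k=\sup_{y\in\Sigma}e^{|y|/2}\|w\|_{C^{k,\gamma}(\Sigma\cap B_1(y))}.$$

Give $X=C^{2,\gamma}(\overline{\mathcal D})$ and $Y=C^{0,\gamma}(\overline{\mathcal D})\times C^{1,\gamma}(\partial\mathcal D)$ the weighted norms, both written $\|\cdot\|$. These norms are always finite, since $\mathcal D$ is bounded.

**Schauder theory** [GT, §§6.1, 6.7]. The map $(1-\Delta,\partial_\nu):X\to Y$ is an isomorphism. The local Schauder estimates on the balls $B_1(y)\subset B_2(y)$ give, on taking suprema in $y$,

$$|w|_2\le C\big(|\Delta w|_0+|\partial_\nu w|_1+\sup|w|\big), \tag{4}$$

$$\|w\|_2\le C\big(\|Lw\|_0+\|\partial_\nu w\|_1+\sup e^{|y|/2}|w|\big). \tag{5}$$

**Compactness.** For any points $y_*\in\overline{\mathcal D}$, a subsequence of the domains $\mathcal D-y_*$ converges locally in $C^3$ to $\mathbb R^N$ or to a half-space. The limit is $\{y_N>0\}$ when $y_*=0$. By Arzelà–Ascoli, functions on these domains that are locally bounded in $C^{2,\gamma}$ subconverge locally in $C^2$, up to the boundary. If their normal derivatives tend to $0$ locally, a limit on a half-space extends by even reflection to a $C^2$ function on $\mathbb R^N$. We always make this extension.

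**Boundary integrals.** We have $|\partial\mathcal D\cap B_R|\le CR^{N-1}$. Hence dominated convergence gives, for functions $f$ on $\partial\mathcal D$,

$$|f|\le Ce^{-|y|/2}\ \text{ and }\ f(y',h(y'))\to f_0(y')\text{ pointwise}\quad\Longrightarrow\quad\int_{\partial\mathcal D}f\to\int_{\mathbb R^{N-1}}f_0. \tag{6}$$

Finally, let $U_\xi=U(\cdot-(\xi,0))$, and let a dot denote any one of the derivatives $\partial/\partial\xi_j$. Then

$$\|\partial_\nu U_\xi\|_1+\|\partial_\nu\dot U_\xi\|_1\to0\quad\text{uniformly for }|\xi|\le1. \tag{7}$$

Indeed, the region $|y|>R$ contributes $O(e^{-R/2})$ to these norms. The contribution of $|y|\le R$ tends to $0$, because $h\to0$ in $C^3_{\rm loc}$ and both functions are even in $y_N$.

## 3. An invertible operator

We remove the kernel of $L$ by adding a term of finite rank. Define $\Phi:X\to Y$ by

$$\Phi(v)=\big(S(v)+\nabla'v(0)\cdot\nabla'U,\ \ \partial_\nu v\big).$$

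Suppose that $|v|_2,|\tilde v|_2\le K$, and put $\sigma=\sup|v-\tilde v|$ and $d=v_+^{p-1}-\tilde v_+^{p-1}$. The function $t_+^{p-1}$ is $2\gamma$-Hölder on bounded sets. Hence $|d|\le C_K\sigma^{2\gamma}$ and

$$|d(y)-d(z)|\le C_K\min(\sigma,|y-z|)^{2\gamma}\le C_K\sigma^\gamma|y-z|^\gamma.$$

Thus $|d|_0\le C_K\sigma^\gamma$. It follows that $\Phi$ is $C^1$ and that, in operator norm,

$$\|\Phi'(v)-\Phi'(\tilde v)\|\le C_K\sup|v-\tilde v|^\gamma\qquad\text{if }|v|_2,|\tilde v|_2\le K. \tag{8}$$

Only unweighted norms of $v$ and $\tilde v$ occur in (8).

**Lemma 3.** *For small $\varepsilon$ and $|P|$, the operator $\Phi'(U)$ is invertible and $\|\Phi'(U)^{-1}\|\le C$.*

*Proof.* The operator

$$\Phi'(U)w=(Lw+\nabla'w(0)\cdot\nabla'U,\ \partial_\nu w)$$

is a compact perturbation of $(1-\Delta,\partial_\nu)$. By the Fredholm alternative, it suffices to exclude a sequence with $(\varepsilon,P)\to(0,0)$, $\|w\|=1$ and $\|\Phi'(U)w\|\to0$.

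Along a subsequence, $w$ converges locally to a function $W\in H^2(\mathbb R^N)$, even in $y_N$, with

$$LW+b\cdot\nabla'U=0,\qquad b=\nabla'W(0).$$

Testing with $b\cdot\nabla'U\in\ker L$ gives $b=0$. Thus $W\in\ker L$ and $\nabla W(0)=0$. Since $D^2U(0)$ is invertible, $W=0$.

In particular $\nabla'w(0)\to0$, so $\|Lw\|_0+\|\partial_\nu w\|_1\to0$. By (5), there are points $y_*$ with $e^{|y_*|/2}|w(y_*)|\ge c>0$. Since $W=0$, we have $|y_*|\to\infty$. The functions $e^{|y_*|/2}w(y_*+\cdot)$ therefore subconverge to a function $Z\ne0$ on $\mathbb R^N$ with

$$\Delta Z=Z,\qquad |Z(z)|\le Ce^{|z|/2}.$$

The function $\Gamma(z)=\int_{S^{N-1}}e^{\theta\cdot z}d\theta$ solves the same equation and satisfies $\Gamma\ge ce^{3|z|/4}$. The maximum principle on large balls gives $|Z|\le\eta\Gamma$ for every $\eta>0$. Hence $Z=0$, a contradiction. ∎

The next lemma identifies the single-peak solutions with the solutions close to $U$ in $X$.

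**Lemma 4.** *Let $(\varepsilon,P)\to(0,0)$, and let $v$ solve (3). The corresponding functions $u$ eventually form a single-peak family with peaks $P+o(\varepsilon)$ if and only if $\|v-U\|\to0$.*

*Proof.* At any local maximum point $z\in\overline{\mathcal D}$ of a positive solution,

$$\nabla v(z)=0\quad\text{and}\quad v(z)\ge1. \tag{9}$$

On the boundary, the first assertion uses the Neumann condition. Taylor's formula then shows that the quadratic form $D^2v(z)$ is nonpositive on a half-space of directions, hence on all directions. So $v-v^p=\Delta v\le0$ at $z$.

*Only if.* Let $q\to0$ be the peak of $v$, and put $M=v(q)\ge1$. The function $w(z)=M^{-1}v(q+M^{-(p-1)/2}z)$ satisfies the Neumann condition and

$$\Delta w=M^{1-p}w-w^p,\qquad 0<w\le1=w(0).$$

By (4) and interpolation, $|w|_2\le C|w|_0\le C(1+|w|_2^\gamma)$, so $|w|_2\le C$. Thus $w\ge\frac12$ on a set of measure at least $c>0$. The energy bound gives

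$$C\ge\int_{\mathcal D}(|\nabla v|^2+v^2)=\int_{\mathcal D}v^{p+1}\ge cM^{\,p+1-N(p-1)/2}.$$

The exponent is positive because $p$ is subcritical. Hence $M\le C$ and $|v|_2\le C$.

Any local limit $V$ of $v$ is a nonnegative entire solution with $V(0)=\max V\ge1$, so it is positive. It is Lipschitz and lies in $L^{p+1}$, so it tends to $0$ at infinity. Therefore $V=U$.

For fixed $R>0$, the maximum of $v$ on $\overline{\mathcal D}\setminus B_R$ is eventually attained on $|y|=R$, since otherwise $v$ would have a second local maximum. Hence $\limsup\,\sup|v-U|\le U(R)$. Letting $R\to\infty$ gives $\sup|v-U|\to0$.

Now apply Lemma 3, and use (8) along the segment from $U$ to $v$:

$$\|v-U\|\le C\|\Phi'(U)(v-U)\|\le C\|\Phi(v)-\Phi(U)\|+o(1)\|v-U\|.$$

Here $\Phi(v)-\Phi(U)=(\nabla'v(0)\cdot\nabla'U,\,-\partial_\nu U)$, which tends to $0$ by local convergence and (7). Thus $\|v-U\|\to0$.

*If.* Eventually $v\neq0$, so $v>0$. The energy is bounded because $\|v\|\le C$.

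Let $q$ maximize $v$ on $\partial\mathcal D$. Then $\nabla v(q)=0$ by the Neumann condition, and $q\to0$ because $v(q)\ge v(0)\to U(0)$. Let $z$ be any local maximum point of $v$ in $\overline{\mathcal D}$. By (9), $U(z)\ge1-o(1)$ and $\nabla U(z)\to0$, so $z\to0$. Since $D^2U(0)=-\kappa I$ and $\nabla(v-U)$ has Lipschitz constant $o(1)$,

$$0=|\nabla v(z)-\nabla v(q)|\ge(\kappa-o(1))|z-q|.$$

Hence $z=q$. So $v$ has exactly one local maximum point, which lies on $\partial\mathcal D$ and tends to $0$. ∎

## 4. Existence and uniqueness

### The Pohozaev identity

Let $v\in C^2(\overline{\mathcal D})$ satisfy $\partial_\nu v=0$, and let $T$ be a smooth vector field. The divergence theorem, applied to $\mathcal E(v)T-(T\cdot\nabla v)\nabla v$, gives

$$\int_{\partial\mathcal D}\mathcal E(v)\,T\cdot\nu=\int_{\mathcal D}\Big(S(v)\,T\cdot\nabla v+\mathcal E(v)\operatorname{div}T-\nabla v\cdot DT\,\nabla v\Big). \tag{10}$$

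The last two terms vanish if $T$ is a *Killing field*, that is, an affine field with $DT$ skew-symmetric.

### The reduced map

Fix any $\xi_0\in\mathbb R^{N-1}$, and take

$$P=(\varepsilon\xi_0,\psi(\varepsilon\xi_0))=\varepsilon(\xi_0,0)+o(\varepsilon).$$

By Lemma 3 and (8), there is $\delta>0$, independent of small $\varepsilon$, such that

$$\|\Phi'(U)^{-1}\|\,\|\Phi'(v)-\Phi'(U)\|\le\tfrac12\quad\text{on }\mathcal B=\{\|v-U\|<\delta\}.$$

By the inverse function theorem, $\Phi$ is a $C^1$ diffeomorphism of $\mathcal B$ onto a set containing a ball of fixed radius about $\Phi(U)$. Both the Lipschitz constant of $\Phi^{-1}$ and $\sup_{\mathcal B}\|\Phi'(v)^{-1}\|$ are bounded uniformly in $\varepsilon$. By (7), $\Phi(U)=(0,\partial_\nu U)\to0$.

Put $\tau(\xi)=\nabla'U_\xi(0)$. This map does not depend on $\varepsilon$, and it satisfies $\tau(0)=0$ and $D\tau(0)=\kappa I$. Fix a small $r>0$. For $|\xi|\le r$ and small $\varepsilon$ we have $U_\xi\in\mathcal B$, and we can define the $C^1$ maps

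$$v_\xi=\Phi^{-1}\big(\tau(\xi)\cdot\nabla'U,\ 0\big),\qquad F_\varepsilon(\xi)=\varepsilon^{-\alpha}\int_{\partial\mathcal D}\mathcal E(v_\xi)\,\nu'.$$

**Proposition 5.** *If $r$ is small enough, then $F_\varepsilon\to\mathcal L(\xi_0+\cdot)$ in $C^1(\overline B_r)$. For small $\varepsilon$, the function $v_\xi$ solves (3) if and only if $F_\varepsilon(\xi)=0$.*

*Proof.* By definition, $\Phi(U_\xi)-\Phi(v_\xi)=(0,\partial_\nu U_\xi)$. Differentiating in $\xi$ gives

$$\Phi'(v_\xi)(\dot U_\xi-\dot v_\xi)=(0,\partial_\nu\dot U_\xi)+\big(\Phi'(v_\xi)-\Phi'(U_\xi)\big)\dot U_\xi.$$

These two identities, with (7), (8) and the bounds on the inverses, show that

$$\|v_\xi-U_\xi\|+\|\dot v_\xi-\dot U_\xi\|\to0\quad\text{uniformly for }|\xi|\le r. \tag{11}$$

Near $0$ on $\partial\Omega$ we have $\nu'=\nabla\psi/\sqrt{1+|\nabla\psi|^2}$. By (2), $|\nu'(x)|\le C|x|^\alpha$ near $0$, and hence on all of $\partial\Omega$. Together with (H), this gives on $\partial\mathcal D$

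$$|\varepsilon^{-\alpha}\nu'|\le C(1+|y|)^\alpha,\qquad \varepsilon^{-\alpha}\nu'(y',h(y'))\to\nabla Q(\xi_0+y').$$

By (11), both $\mathcal E(v_\xi)$ and its $\xi$-derivative $\nabla v_\xi\cdot\nabla\dot v_\xi+(v_\xi-(v_\xi)_+^p)\dot v_\xi$ are $O(e^{-|y|})$. At $(y',h(y'))$ they converge to $E(y'-\xi)$ and its $\xi$-derivative, uniformly in $\xi$. Apply (6) along arbitrary convergent sequences of parameters in $\overline B_r$. We obtain

$$F_\varepsilon(\xi)\to\int_{\mathbb R^{N-1}}E(y'-\xi)\,\nabla Q(\xi_0+y')\,dy'=\mathcal L(\xi_0+\xi)\quad\text{in }C^1(\overline B_r).$$

Next, $\partial_\nu v_\xi=0$ and $S(v_\xi)=\lambda\cdot\nabla'U$, where $\lambda=\tau(\xi)-\nabla'v_\xi(0)$. Identity (10) with $T=e_1,\dots,e_{N-1}$ reads

$$\varepsilon^\alpha F_\varepsilon(\xi)=\Big(\int_{\mathcal D}\nabla'v_\xi\otimes\nabla'U\Big)\lambda.$$

By (11), this matrix equals $\frac1{2N}\|\nabla U\|_{L^2(\mathbb R^N)}^2\,I+O(r)+o(1)$. It is invertible for small $r$ and $\varepsilon$. So $F_\varepsilon(\xi)=0$ if and only if $\lambda=0$, that is, if and only if $S(v_\xi)=0$. ∎

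### Proof of Theorem 2(a)

Let $\xi_0$ be a stable zero. By Proposition 5 and stability, applied along every sequence $\varepsilon\to0$, the map $F_\varepsilon$ has a zero $\xi_\varepsilon$ for all small $\varepsilon$, with $\xi_\varepsilon\to0$. Then $v_{\xi_\varepsilon}$ solves (3), and $\|v_{\xi_\varepsilon}-U\|\to0$ by (11). By Lemma 4, the corresponding functions $u_\varepsilon^{\xi_0}$ form the required family. ∎

### Proof of Theorem 2(b)

Let $v$ be the rescaling of $u_\varepsilon$. By Lemma 4, $\|v-U\|\to0$. Thus eventually $v\in\mathcal B$, and $\nabla'v(0)=\tau(\eta_\varepsilon)$ for some $\eta_\varepsilon\to0$, since $\tau$ is a local diffeomorphism. Then

$$\Phi(v)=(\tau(\eta_\varepsilon)\cdot\nabla'U,\,0).$$

So $v=v_{\eta_\varepsilon}$ and $F_\varepsilon(\eta_\varepsilon)=0$. In the limit, $\mathcal L(\xi_0)=0$.

Suppose that $D\mathcal L(\xi_0)$ is invertible. Then $\xi_0$ is stable, so the zeros $\xi_\varepsilon$ from (a) exist. The $C^1$ convergence gives

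$$0=F_\varepsilon(\eta_\varepsilon)-F_\varepsilon(\xi_\varepsilon)=\big(D\mathcal L(\xi_0)+o(1)\big)(\eta_\varepsilon-\xi_\varepsilon).$$

Hence $\eta_\varepsilon=\xi_\varepsilon$ and $u_\varepsilon=u_\varepsilon^{\xi_0}$ for small $\varepsilon$. ∎

## 5. Location of the peak: proof of Theorem 2(c)

First apply (10) to $U$ on $\{y_N>0\}$ with $T=y_1^2e_N$. The decay of $U$ justifies this, and it gives

$$\mu:=\int_{\mathbb R^{N-1}}E(y')\,y_1^2\,dy'=2\int_{\{y_N>0\}}U'(|y|)^2\,\frac{y_1^2\,y_N}{|y|^2}\,dy>0. \tag{12}$$

Now take $P=(a,\psi(a))\to0$ to be the peak itself. By Lemma 4, $\|v-U\|\to0$. Put $s=|a|$. If (c) fails, then along a subsequence

$$\varepsilon/s\to0,\qquad a/s\to\zeta\in S^{N-2}.$$

For an $(N-1)\times(N-1)$ matrix $A$, define $G:\partial\Omega\to\mathbb R^{N-1}$ by

$$G(x)=\nu'+\nu_N\nabla\psi(a)-A\big[(x-P)_N\,\nu'-\nu_N\,(x-P)'\big].$$

Each component of $G$ has the form $T\cdot\nu$ with $T$ a Killing field, and $T(P+\varepsilon y)$ is a Killing field in $y$. So (10) gives

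$$\int_{\partial\mathcal D}\mathcal E(v)\,G_\varepsilon=0,\qquad\text{where }G_\varepsilon(y)=\varepsilon^{-2}s^{2-\alpha}G(P+\varepsilon y). \tag{13}$$

On the graph of $\psi$ over a small fixed ball, $G=g/\sqrt{1+|\nabla\psi|^2}$, where

$$g=\nabla\psi-\nabla\psi(a)-Am,\qquad m(x')=x'-a+(\psi(x')-\psi(a))\nabla\psi(x').$$

The matrix $Dm(a)=I+\nabla\psi(a)\otimes\nabla\psi(a)$ tends to $I$. Choose $A=D^2\psi(a)\,Dm(a)^{-1}$, so that $g(a)=0$ and $Dg(a)=0$.

By (2), $A=O(s^{\alpha-1})$. Since $D^2m$ is bounded, Taylor's formula gives

$$\varepsilon^{-2}s^{2-\alpha}g(a+\varepsilon y')=\int_0^1(1-t)\,s^{2-\alpha}D^2\nabla\psi(a+t\varepsilon y')[y',y']\,dt+O(s|y'|^2). \tag{14}$$

Since $(a+t\varepsilon y')/s\to\zeta$, hypothesis (H) yields

$$G_\varepsilon(y',h(y'))\to\tfrac12D^2\nabla Q(\zeta)[y',y'].$$

Moreover, $|G_\varepsilon|\le C(1+|y|)^\alpha$ on all of $\partial\mathcal D$. On the graph part this follows from (14) and (2), because $|a+t\varepsilon y'|\le s(1+|y|)$. Elsewhere $|y|\ge c/\varepsilon$, so

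$$|G_\varepsilon|\le C\varepsilon^{-2}s^{2-\alpha}\le C\varepsilon^{-\alpha}\le C|y|^\alpha.$$

Since $\mathcal E(v)=O(e^{-|y|})$, we may pass to the limit in (13) by (6). As $E$ is radial, the result is

$$0=\frac12\int_{\mathbb R^{N-1}}E(y')\,D^2\nabla Q(\zeta)[y',y']\,dy'=\frac\mu2\,\nabla\Delta Q(\zeta).$$

By (12), this contradicts $\nabla\Delta Q(\zeta)\ne0$. This completes the proofs of Theorems 2 and 1. ∎
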